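\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the integrability of the magnetic geodesic flow on the sphere with a constant 2-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\dd}{\mathrm{d}}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof that the magnetic geodesic flow on $S^n\subset\mathbb R^{n+1}$ defined by a constant 2-form has $n$ independent commuting integrals, linear and quadratic in momenta. The integrals are explicit, and a single argument covers all $n$ and all constant forms, with no passage to a limit.
\end{abstract}

\section{Setup and results}

Let $(M,g)$ be a Riemannian manifold and $\omega$ a closed 2-form on it. The {\it magnetic geodesic flow} is the Hamiltonian system on $T^*M$ with the following symplectic form and Hamiltonian:
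$$
\Omega_{\mathrm{pert}}=\omega+\sum_{i=1}^n \dd p_i\wedge \dd x^i,
\qquad
H=\tfrac12\sum_{i,j=1}^n g^{ij}p_ip_j .
$$
In this paper $M$ is the round unit sphere $S^n\subset\mathbb R^{n+1}$, $n\ge 2$, and $\omega$ is {\it constant}, that is, it is induced by a 2-form on $\mathbb R^{n+1}$ with constant coefficients. A function is called {\it linear} or {\it quadratic} if it is a polynomial in momenta of degree one or two, not necessarily homogeneous. We put $s=\lfloor\frac n2\rfloor$ and $m=n-s$.

\begin{theorem}[\cite{BKM}]\label{thm:1}
For every constant form $\omega$, the magnetic geodesic flow on $S^n$ is Liouville integrable. Namely, there are functions $F_1,\dots,F_n$ on $T^*S^n$ with the following properties:
\begin{itemize}
\item $F_1=H$; in particular, $H$ lies in their linear span.
\item They are in involution with respect to $\Omega_{\mathrm{pert}}$.
\item Their differentials are linearly independent almost everywhere.
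\item $F_1,\dots,F_s$ are quadratic, and the remaining $m$ functions are linear.
\end{itemize}
\end{theorem}

Integrability was conjectured by Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ1}, who settled the case $n\le5$. Two general proofs followed. Bolsinov, Konyaev and Matveev \cite{BKM} reduce the problem to a degenerate Neumann system and start from the known commutativity and independence of the Uhlenbeck integrals. When the form has multiple eigenvalues, they take a limit in a Grassmannian of spaces of Killing tensors, deduce independence from simultaneous diagonalisability, and recover the potentials from the Benenti condition. They also sketch an explicit limit, leaving the count of independent integrals to the reader. Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ2} use a Lax representation, and treat multiple eigenvalues by symmetry reduction, noncommutative integrability and chains of unitary subalgebras.

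Our proof begins, as in \cite{BKM}, with the shift of momenta that reveals the Neumann system. We then write down the integrals, see \eqref{eq:G}, and check everything directly. They commute because certain triples of vectors in $\mathbb R^3$ are coplanar. They are independent because, in a suitable order, the $l$-th integral vanishes on $T^*S^{l-1}$ but not on $T^*S^l$. No result on the Neumann system, on Lax pairs or on Killing tensors is assumed. The simplification comes from this triangular choice of integrals, which makes both checks short whatever the multiplicities. The building blocks are known, and Remarks \ref{rem:1} and \ref{rem:2} give their sources.

\section{Proof of Theorem \ref{thm:1}}

\subsection{Passing to the canonical symplectic form}\label{sec:2.1}

We use the metric to identify $T^*S^n$ with the set of pairs $(X,P)$ of vectors in $\mathbb R^{n+1}$ such that $|X|=1$ and $\langle X,P\rangle=0$. By the normal form of a real skew-symmetric matrix, we can choose Cartesian coordinates in which $\omega$ is induced by
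$$
\sum_{i=1}^m\alpha_i\,\dd X_{2i-1}\wedge \dd X_{2i},
\qquad \alpha_1\ge\dots\ge\alpha_m\ge0 .
$$
Then $\omega=\dd\sigma$, where $\sigma$ is the 1-form dual to the tangent vector field
$$
\sigma(X)=\tfrac12\sum_{i=1}^m\alpha_i\,(X_{2i-1}e_{2i}-X_{2i}e_{2i-1})
$$
and $e_1,\dots,e_{n+1}$ is the standard basis. The shift $(X,P)\mapsto(X,P+\sigma(X))$ pulls the canonical symplectic form back to $\Omega_{\mathrm{pert}}$, pulls $H_{\mathrm{pert}}=\frac12|P-\sigma(X)|^2$ back to $H$, and preserves the degree in momenta. So it suffices to prove the theorem for $H_{\mathrm{pert}}$ and the canonical Poisson bracket, which is the only bracket used below.

Divide the indices $1,\dots,n+1$ into the $s+1$ blocks $I_1=\{1,2\}$, $I_2=\{3,4\}$, and so on. For even $n$ the last block is $I_{s+1}=\{n+1\}$, and we set $\alpha_{s+1}=0$. The numbers $a_i=\frac14\alpha_i^2$ then satisfy
$$
a_1\ge a_2\ge\dots\ge a_{s+1}.
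$$
Let $M_{\mu\nu}=X_\mu P_\nu-X_\nu P_\mu$. For $1\le k\le m$ and distinct $i,j\in\{1,\dots,s+1\}$, define
$$
L_k=M_{2k-1,2k},\qquad
\rho_i=\sum_{\mu\in I_i}X_\mu^2,\qquad
Q_{ij}=Q_{ji}=\sum_{\mu\in I_i,\ \nu\in I_j}M_{\mu\nu}^2 .
$$
On $T^*S^n$ we have $|P|^2=\sum_{\mu<\nu}M_{\mu\nu}^2$ by Lagrange's identity. Expanding $|P-\sigma(X)|^2$, we therefore get
\begin{equation}\label{eq:H}
2H_{\mathrm{pert}}=\sum_{i<j}Q_{ij}+\sum_{j=1}^{s+1} a_j\rho_j+\sum_{k=1}^m(L_k^2-\alpha_kL_k).
\end{equation}

\subsection{The integrals}

For $k=1,\dots,s$ put
\begin{equation}\label{eq:G}
G_k=\begin{cases}
\displaystyle (a_{k+1}-a_k)\Bigl(\,\sum_{i\le k<j}\frac{Q_{ij}}{a_j-a_i}+\sum_{j>k}\rho_j\Bigr)
&\text{if } a_k>a_{k+1},\\[4ex]
\displaystyle \sum_{i\le k,\ a_i=a_k}Q_{i,k+1}
&\text{if } a_k=a_{k+1}.
\end{cases}
\end{equation}
No denominator vanishes, since in the first case $a_i\ge a_k>a_{k+1}\ge a_j$. In both cases $Q_{k,k+1}$ has coefficient $1$, so $G_k$ is quadratic.

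Consider the sum $G_1+\dots+G_s$, and let $i<j$. If $a_i>a_j$, the coefficient of $Q_{ij}$ in it is $\sum_{k=i}^{j-1}\frac{a_{k+1}-a_k}{a_j-a_i}=1$. If $a_i=a_j$, then $Q_{ij}$ occurs only in $G_{j-1}$, again with coefficient $1$. The coefficient of $\rho_j$ telescopes to $a_j-a_1$. As $\sum_j\rho_j=1$, formula \eqref{eq:H} becomes
\begin{equation}\label{eq:sum}
2H_{\mathrm{pert}}=G_1+\dots+G_s+a_1+\sum_{k=1}^m(L_k^2-\alpha_kL_k).
\end{equation}
We will show that the $n$ functions $G_1,\dots,G_s,L_1,\dots,L_m$ commute and are independent.

\begin{remark}\label{rem:1}{\rm
In the first line of \eqref{eq:G}, the expression in parentheses is a partial sum of the Uhlenbeck integrals \cite{Moser}, in the form found by Liu for the degenerate Neumann system (\cite{Liu}, see also \cite{DH}). The second line is a sum of Jucys--Murphy type \cite{AFV,SV}, an instance of Thimm's method of chains of subalgebras \cite{Thimm}. Closely related integrals of both kinds appear at the end of \cite{BKM} and in \cite{DGJ2}.
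}\end{remark}

\subsection{Commutativity of the integrals}

\begin{lemma}\label{lem:1}
Each $L_k$ commutes with all the functions $L_i$, $\rho_i$, $Q_{ij}$. Moreover, with different letters standing for different indices,
\begin{align}
\{Q_{ij},Q_{kl}\}&=0, & \{Q_{ij},Q_{ik}+Q_{jk}\}&=0,\label{eq:QQ}\\
\{Q_{ij},\rho_k\}&=0, & \{Q_{ij},\rho_i+\rho_j\}&=0.\label{eq:Qrho}
\end{align}
\end{lemma}

\begin{proof}
The flow of $M_{\mu\nu}$ rotates $X$ and $P$ simultaneously in the plane of $e_\mu,e_\nu$. For a set of indices $I$, let $X_I$, $P_I$ be the projections of $X$, $P$ to $\mathbb R^I$. Rotations of $\mathbb R^I$ preserve the functions
$$
\sum_{\mu\in I}X_\mu^2=|X_I|^2
\qquad\text{and}\qquad
\sum_{\mu\in I}M_{\mu\nu}^2=|P_\nu X_I-X_\nu P_I|^2\quad(\nu\notin I),
$$
as well as all functions of the coordinates $X_\nu,P_\nu$ with $\nu\notin I$. Taking $I=I_k$ gives the first claim. Taking $I=I_i\cup I_j$ shows that $Q_{kl}$, $Q_{ik}+Q_{jk}$, $\rho_k$ and $\rho_i+\rho_j$ commute with all $M_{\mu\nu}$ with $\mu,\nu\in I$, and hence with $Q_{ij}$.
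\end{proof}

\begin{lemma}\label{lem:2}
The functions $G_1,\dots,G_s,L_1,\dots,L_m$ commute pairwise.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:1}, only the brackets among $G_1,\dots,G_s$ need attention. Each $G_k$ has the form $K_b+U_b$, where $K_b=\sum_{i<j}b_{ij}Q_{ij}$, $U_b=\sum_i b_i\rho_i$, and the constant coefficients satisfy
\begin{align}
b_j-b_i&=(a_j-a_i)\,b_{ij}&&\text{for all } i<j,\label{eq:A}\\
b_{il}&=b_{jl}&&\text{whenever } i<j<l \text{ and } a_i=a_j=a_l.\label{eq:B}
\end{align}
Indeed, if $a_k>a_{k+1}$, then both sides of \eqref{eq:A} equal $a_{k+1}-a_k$ for $i\le k<j$ and vanish otherwise, while both sides of \eqref{eq:B} vanish. If $a_k=a_{k+1}$, then both sides of \eqref{eq:A} vanish, while both sides of \eqref{eq:B} equal $1$ for $l=k+1$ and vanish otherwise.

We show that any two such functions $K_b+U_b$ and $K_c+U_c$ commute. Clearly $\{U_b,U_c\}=0$. By \eqref{eq:Qrho} and \eqref{eq:A},
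$$
\{K_b,U_c\}=\sum_{i<j}b_{ij}(c_j-c_i)\{Q_{ij},\rho_j\}
=\sum_{i<j}(a_j-a_i)\,b_{ij}c_{ij}\,\{Q_{ij},\rho_j\}.
$$
This is symmetric in $b$ and $c$, so $\{K_b,U_c\}+\{U_b,K_c\}=0$.

It remains to compute $\{K_b,K_c\}$. By \eqref{eq:QQ}, two of the functions $Q_{ij}$ commute unless their pairs of indices have exactly one common element, in which case the two pairs lie in a unique triple. Therefore
\begin{equation}\label{eq:triples}
\{K_b,K_c\}=\sum_{i<j<l}\bigl\{b_{ij}Q_{ij}+b_{jl}Q_{jl}+b_{il}Q_{il},\ c_{ij}Q_{ij}+c_{jl}Q_{jl}+c_{il}Q_{il}\bigr\}.
\end{equation}
Fix $i<j<l$. The vectors $(1,1,1)$, $(b_{ij},b_{jl},b_{il})$ and $(c_{ij},c_{jl},c_{il})$ lie in one plane through the origin of $\mathbb R^3(u,v,w)$. If $a_i,a_j,a_l$ are not all equal, then by \eqref{eq:A} this is the plane
$$
(a_j-a_i)\,u+(a_l-a_j)\,v=(a_l-a_i)\,w,
$$
and if they are all equal, then by \eqref{eq:B} it is the plane $v=w$. Hence both arguments of the bracket in \eqref{eq:triples} lie in the span of $S=Q_{ij}+Q_{jl}+Q_{il}$ and one further linear combination $T$ of $Q_{ij},Q_{jl},Q_{il}$. By \eqref{eq:QQ}, $S$ commutes with each of these three functions, so $\{S,T\}=0$. Thus every term of \eqref{eq:triples} is zero.
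\end{proof}

\begin{remark}\label{rem:2}{\rm
The identities \eqref{eq:QQ} are the Kohno--Drinfeld relations. Sch\"obel and Veselov \cite{SV} observed that the functions $M_{\mu\nu}^2$ satisfy them. Testing commutativity one triple at a time is the idea behind the description of Gaudin subalgebras by Aguirre, Felder and Veselov \cite{AFV}.
}\end{remark}

\subsection{Functional independence and the end of the proof}

List the integrals in the alternating order
$$
(f_1,f_2,\dots,f_n)=(L_1,G_1,L_2,G_2,\dots),
$$
and for $0\le l\le n$ let
$$
N_l=\{(X,P)\in T^*S^n\mid X_\mu=P_\mu=0\ \text{ for }\mu>l+1\}.
$$
This is a copy of $T^*S^l$, so it is a connected real-analytic manifold for $l\ge1$. The key observation is that, for $l=1,\dots,n$,
\begin{equation}\label{eq:flag}
f_l=0\ \text{ on } N_{l-1},
\qquad
f_l=1\ \text{ at the point } (e_l,e_{l+1})\in N_l .
\end{equation}
For odd $l$ this is clear, as $f_l=M_{l,l+1}$. For $l=2k$, every term of $f_l=G_k$ is a multiple of some $Q_{ij}$ or $\rho_j$ with $j>k$, and so vanishes on $N_{2k-1}$. At the point $(e_{2k},e_{2k+1})$ the only nonzero term is $Q_{k,k+1}=1$.

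\begin{lemma}\label{lem:3}
For $l=1,\dots,n$, the restrictions of $f_1,\dots,f_l$ to $N_l$ have linearly independent differentials almost everywhere on $N_l$.
\end{lemma}

\begin{proof}
By analyticity, it is enough to show that $\dd f_1\wedge\dots\wedge\dd f_l$ is not identically zero on $N_l$. For $l=1$ this holds because $f_1$ is not constant on $N_1$, by \eqref{eq:flag}.

Let $l\ge2$, and suppose that $\dd f_1\wedge\dots\wedge\dd f_l\equiv0$ on $N_l$. By induction, there is a point $z\in N_{l-1}$ at which the map $\varphi=(f_1,\dots,f_{l-1})$ restricted to $N_{l-1}$ is a submersion. Then $f_1,\dots,f_{l-1}$ are part of a coordinate system on $N_l$ near $z$, and by our assumption $f_l$ does not depend on the other coordinates. So $f_l=\Phi\circ\varphi$ near $z$ in $N_l$ for some function $\Phi$. Since $f_l$ vanishes on $N_{l-1}$, and $\varphi$ maps neighbourhoods of $z$ in $N_{l-1}$ onto neighbourhoods of $\varphi(z)$, we get $\Phi=0$ near $\varphi(z)$. Thus $f_l$ vanishes on a nonempty open subset of $N_l$, and hence on all of $N_l$. This contradicts \eqref{eq:flag}.
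\end{proof}

By Lemma \ref{lem:2} and the case $l=n$ of Lemma \ref{lem:3}, the functions $G_1,\dots,G_s$, $L_1,\dots,L_m$ commute and are functionally independent on $T^*S^n$. By \eqref{eq:sum}, $2H_{\mathrm{pert}}-G_1$ is a polynomial in the other $n-1$ of them, so both properties survive when $G_1$ is replaced by $H_{\mathrm{pert}}$. We obtain the family
$$
H_{\mathrm{pert}},\ G_2,\dots,G_s,\ L_1,\dots,L_m ,
$$
which consists of $s$ quadratic and $m$ linear functions. Their pullbacks under the shift of \S\ref{sec:2.1} are the required functions $F_1=H,F_2,\dots,F_n$. This completes the proof of Theorem \ref{thm:1}.\qed

\end{document}
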